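\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Sink}{\mathrm{Sink}}
\newcommand{\Stop}{\mathrm{Stop}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\one}{\mathsf{one}}

\title[Failure of the FUS/FES conjecture]{Failure of the FUS/FES conjecture for ternary existential rules}
\author{Claude}
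\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The FUS/FES conjecture concerns finite sets of existential rules that admit first-order query rewriting and have a finite universal model over every database. It predicts that a fixed number of chase rounds then suffices for all databases and all queries. This is known for binary signatures. We show that it is false for ternary signatures. The counterexample folds the chase one finite piece at a time, and it owes its finite universal models to a chain condition satisfied by the binary Gray code. We also show that the conclusion of the conjecture is undecidable for theories that satisfy both of its hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite set of existential rules turns a database $D$ into a chain
\[
D=\Ch_0(D)\subseteq\Ch_1(D)\subseteq\Ch_2(D)\subseteq\cdots,
\]
called the \emph{chase}. Its union satisfies exactly the conjunctive queries entailed by $D$ and the rules. Two classical conditions allow one to answer queries without building the whole chain \cite{BLMS}. A theory has \emph{bounded derivation depth} (BDD) if the number of rounds needed is bounded in terms of the query alone. Such theories are also called \emph{finite unification sets} (FUS), and they are the theories whose queries rewrite into unions of conjunctive queries \cite{CGL,OMCR}. A theory is \emph{core terminating}, or a \emph{finite expansion set} (FES), if the number of rounds needed is bounded in terms of the database alone.

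The \emph{FUS/FES conjecture} says that a theory with both properties has a bound that depends on neither. The question is discussed in \cite{LMU}, and we use its formulation in \cite{OMCR}. Bourhis et al.\ \cite{BLMTUG} proved the analogous statement with core termination strengthened to termination of the semi-oblivious chase. Ostropolski-Nalewaja, Marcinkowski, Carral and Rudolph \cite{OMCR} proved the conjecture for \emph{local} theories, which include all BDD theories over a binary signature. To our knowledge, the general case has remained open.

We refute the conjecture at the first arity not covered by \cite{OMCR}.

\begin{theorem}\label{thm:intro}
There is a finite set $\bT$ of single-head existential rules, without constants and with predicates of arity at most three, which has the following properties.
\begin{enumerate}
\item $\bT$ is BDD: a query with $s$ atoms needs $O(s)$ rounds on every database.
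\item $\bT$ is core terminating: on a database with $n$ constants, the chase maps homomorphically into its first $O(2^n)$ rounds, fixing the constants.
\item For every $n\ge1$, there are a database with $4n+5$ constants and an entailed query that needs at least $2^n-1$ rounds.
\end{enumerate}
\end{theorem}

Our view of core termination comes from an idea in Kawase's work on Birkhoff's theorem \cite{Kaw}. Kawase calls two objects \emph{strongly connected} if there are morphisms both ways, and his \emph{ascending chain condition} asks every chain to become strongly connected. He uses it to dispense with filtered colimits. In his proof, a section is assembled from two parts: the given morphisms on a cone of the diagram, and arbitrary filler morphisms off that cone. The sections for different cones need not agree, so the outcome is a \emph{local} retraction, which splits over each finite piece but perhaps not globally.

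Core termination is Kawase's chain condition for the chase (Remark~\ref{rem:acc}), and we use a similar two-part construction to separate the local from the global. Given a finite piece of the chase, we keep the cone of elements whose whole derivation is visible in that piece, and we send the rest to a filler element. This gives BDD for a large family of theories, however deep their chase may be. It then remains to find a member of the family whose chain stabilizes over every finite set of constants, but not uniformly. None of the theorems of \cite{Kaw} is needed.

Three other ideas have earlier sources. An element that satisfies all rules goes back to Marnette's critical instance \cite{Mar}, and related devices appear in \cite{GM,OMCR}. A database may describe any state of a computation, including a corrupt one, so we need a computation that behaves well from every state. This is the theme of Hooper's immortality theorem \cite{Hoo} and of aperiodic Turing machines \cite{BCN}. Finally, the computation we use generates the Gray code with a bounded amount of work per step, in the tradition of \cite{BER}.

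Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:fold}, we attach a BDD theory to every \emph{pointer program} and describe its chase. In Section~\ref{sec:gray}, we study a rewriting system with four rules, whose runs over $n$ colours have maximal length $\Theta(2^n)$. Section~\ref{sec:main} compiles rewriting systems into pointer programs and proves Theorem~\ref{thm:intro}. Section~\ref{sec:undec} treats decidability.

The main contributions are the following:
\begin{itemize}
\item The FUS/FES conjecture fails for ternary signatures (Theorem~\ref{thm:main}). By \cite{OMCR}, this arity is optimal.
\item Uniform boundedness is undecidable among ternary theories that are both BDD and core terminating (Theorem~\ref{thm:undec}).
\end{itemize}
Theorem~\ref{thm:main} is proved from scratch. Theorem~\ref{thm:undec} also uses Hooper's theorem.

\section{Preliminaries}\label{sec:prelim}

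We work with finite relational signatures without nullary predicates. An \emph{instance} is a set of atoms. A \emph{database} is a finite non-empty instance, and its elements are called \emph{constants}. If $I$ and $J$ are instances containing a database $D$, we write $I\to_D J$ when some homomorphism $I\to J$ fixes all constants. A \emph{match} of a conjunction of atoms in $I$ is an assignment of its variables that sends each of its atoms into $I$. A \emph{query} $q(\vec x)$ is an existentially quantified conjunction of atoms.

\begin{definition}
A \emph{rule} is a sentence $\varphi\to\exists\vec z\,\alpha$, with universal quantifiers omitted. The \emph{body} $\varphi$ is a conjunction of atoms, and the \emph{head} $\alpha$ is one atom whose variables lie in $\varphi$ or in $\vec z$. It is a \emph{Datalog rule} if $\vec z$ is empty. A \emph{theory} is a finite set of rules.

Fix a theory and a database $D$, and put $\Ch_0(D):=D$. To obtain $\Ch_{n+1}(D)$ from $\Ch_n(D)$, take every rule and every not yet used match of its body in $\Ch_n(D)$, and add the corresponding head, with fresh elements for $\vec z$. Put $\Ch(D):=\bigcup_n\Ch_n(D)$.
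\end{definition}

One may instead name the fresh elements by Skolem terms, as in \cite{OMCR}. This changes each $\Ch_n(D)$ only up to homomorphisms in both directions that fix $D$, so it does not affect the next definition.

\begin{definition}
Say that \emph{$n$ rounds suffice} for a query $q$ and a database $D$ if $\Ch(D)\models q(\vec a)$ implies $\Ch_n(D)\models q(\vec a)$ for all tuples $\vec a$ of constants. A theory is
\begin{enumerate}
\item \emph{BDD} if for every $q$ there is $n$ such that $n$ rounds suffice for $q$ and every $D$;
\item \emph{core terminating} if for every $D$ there is $n$ such that $\Ch(D)\to_D\Ch_n(D)$;
\item \emph{uniformly BDD} if there is $n$ such that $n$ rounds suffice for every $q$ and every $D$.
\end{enumerate}
\end{definition}

The FUS/FES conjecture states that (i) and (ii) together imply (iii).

\begin{remark}\label{rem:acc}
Each $\Ch_n(D)$ is finite. By K\H{o}nig's lemma, $\Ch(D)\to_D\Ch_n(D)$ holds if and only if $\Ch_m(D)\to_D\Ch_n(D)$ holds for all $m\ge n$. Thus core termination says that every chase chain eventually stays in one strongly connected component of the category of instances under $D$. This is the ascending chain condition of \cite[Section~4]{Kaw}, restricted to chase chains.
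\end{remark}

\section{Local folding of the chase}\label{sec:fold}

\subsection{Pointer programs}

Fix a finite set of ternary predicates, called \emph{links}. In a link atom $F(z,y,x)$, we call $z$ the \emph{subject}, $y$ the \emph{predecessor} and $x$ the \emph{datum}. A \emph{path} follows link atoms, each time from the subject to one of the other two arguments. Its length is the number of atoms followed.

\begin{definition}
A non-empty conjunction of link atoms is \emph{rooted at $y$} if each of its variables is reached from $y$ by a path inside the conjunction. A \emph{pointer program} $\Pi$ consists of:
\begin{itemize}
\item finitely many \emph{instructions} $\varphi\to\exists z\,F(z,y,x)$, where $\varphi$ is rooted at $y$ and $x$ is a variable of $\varphi$, possibly $y$ itself;
\item finitely many \emph{alarms}, which are rooted conjunctions with a specified root.
\end{itemize}
We fix $d\ge1$ that bounds the number of atoms in every body and every alarm.
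\end{definition}

\begin{definition}
The theory $\bT_\Pi$ uses the links and three unary predicates $\Dom$, $\Sink$ and $\Stop$. Its rules are:
\begin{enumerate}[label=(T\arabic*)]
\item the instructions of $\Pi$;
\item $R(x_1,\dots,x_k)\to\Dom(x_i)$, for every predicate $R$ and every $i$;
\item $\Dom(x)\to\exists w\,\Sink(w)$;
\item $\psi\to\Stop(y)$, for every alarm $\psi$ with root $y$;
\item $\pi\wedge\Sink(w)\to\Stop(y)$, for each of the finitely many conjunctions $\pi$ that describe a path of length at most $d$ from $y$ to $w$;
\item $\Sink(w)\wedge\Stop(y)\wedge\Dom(x)\to F(w,y,x)$, for every link $F$.
\end{enumerate}
The case of length zero in (T5) is the rule $\Sink(y)\to\Stop(y)$. We write $\Delta(I)$ for the closure of an instance $I$ under the Datalog rules (T2), (T4), (T5) and (T6). A \emph{sink} is an element that satisfies $\Sink$.
\end{definition}

\begin{lemma}\label{lem:delta}
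Let $I$ be an instance.
\begin{enumerate}
\item Every link atom of $\Delta(I)\setminus I$ has a sink as its subject.
\item $\Stop(a)\in\Delta(I)$ if and only if $\Stop(a)\in I$, or an alarm has a match in $I$ with root $a$, or a path of length at most $d$ in $I$ leads from $a$ to a sink.
\item $\Delta(I)$ is reached in two rounds, and each of its atoms is derived from at most $d+3$ atoms of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Datalog rules create neither elements nor sinks, and only (T6) creates link atoms. This gives (i).

If a path in $\Delta(I)$ meets a sink, then its part up to the first sink lies in $I$, by (i). If a match of an alarm uses an atom outside $I$, then it contains a sink at distance at most $d$ from the root. These two observations give (ii).

Hence all $\Dom$ and $\Stop$ atoms are present after one round, and all link atoms after two. A $\Stop$ atom needs at most $d+1$ atoms of $I$, and (T6) needs two more.
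\end{proof}

\subsection{Histories}

We now replace the chase by a smaller chain, in which instructions are executed only at elements that are not stopped. Fix $\Pi$ and a database $D$. Note that $D$ may contain atoms with any predicate of $\bT_\Pi$.

\begin{definition}
Take a new element $\omega$ and put $K_0:=D\cup\{\Sink(\omega)\}$. To obtain $K_{n+1}$ from $K_n$, add the \emph{birth atom}
\[
F(\langle F,a,b\rangle,a,b)
\]
whenever $\Stop(a)\notin\Delta(K_n)$ and the body of some instruction with head $F(z,y,x)$ has a match in $\Delta(K_n)$ with $y\mapsto a$ and $x\mapsto b$. The formal elements $\langle F,a,b\rangle$ are called \emph{nulls}; we do not count $\omega$ as a null.

Put $K:=\bigcup_nK_n$. An element $a$ is \emph{stopped} if $\Stop(a)\in\Delta(K)$. An element is \emph{below} $a$ if a path in $K$, possibly of length zero, leads to it from $a$.
\end{definition}

By (T5), a match that creates a null contains no sink. It therefore uses only atoms of $K_n$, and $\omega$ occurs in no link atom of $K$. Each null is the subject of exactly one link atom of $K$, namely its birth atom. A link atom of $K$ whose subject is a constant belongs to $D$.

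Following predecessors from a null $z$, we obtain a sequence $z_0,z_1,\dots,z_m=z$, where $z_0$ is a constant and $z_{j-1}$ is the predecessor in the birth atom of $z_j$. We call it the \emph{history} of $z$, of \emph{length} $m$. Let $\dep_\Pi(D)$ be the supremum of the lengths of all histories, or $0$ if there are no nulls.

\begin{lemma}\label{lem:history}
Let $z_0,\dots,z_m$ be a history.
\begin{enumerate}
\item Every element below $z_j$ is a constant or one of $z_1,\dots,z_j$.
\item None of $z_0,\dots,z_{m-1}$ is stopped.
\item $z_j$ occurs in $K_n$ if and only if $j\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only constants are below a constant. The datum in the birth atom of $z_j$ is below $z_{j-1}$, because bodies are rooted. So (i) follows by induction.

If $a$ occurs in $K_n$, then every link atom of $K$ whose subject is below $a$ already lies in $K_n$. By Lemma~\ref{lem:delta}(ii), $a$ is then stopped if and only if $\Stop(a)\in\Delta(K_n)$. This gives (ii). It also shows that the match creating $z_j$ is available as soon as $z_{j-1}$ occurs. Thus $z_j$ appears exactly one stage after $z_{j-1}$, which gives (iii).
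\end{proof}

\begin{lemma}\label{lem:interleave}
For every $n$, we have
\[
\Ch_n(D)\to_D\Delta(K_n)\to_D\Ch_{3n+4}(D).
\]
The homomorphisms on the left can be chosen to extend one another.
\end{lemma}
\begin{proof}
We claim that every match of a body of $\bT_\Pi$ in $\Delta(K_n)$ extends to a match of the head in $\Delta(K_{n+1})$. This is clear for the Datalog rules, and $\omega$ serves for (T3). For an instruction with head $F(z,y,x)$, let $y\mapsto a$ and $x\mapsto b$. If $\Stop(a)\in\Delta(K_n)$, then (T6) gives $F(\omega,a,b)$. Otherwise the null $\langle F,a,b\rangle$ serves. The claim lets us extend the homomorphisms on the left round by round.

For the right side, (T2) and (T3) give $K_0\to_D\Ch_2(D)$. If $K_n\to_D\Ch_j(D)$, then $\Delta(K_n)\to_D\Ch_{j+2}(D)$ by Lemma~\ref{lem:delta}(iii), and hence $K_{n+1}\to_D\Ch_{j+3}(D)$.
\end{proof}

The next proposition resembles the two-part construction in \cite[Section~5]{Kaw}. The map depends on the finite piece $W$, but the stage it lands in depends only on the size of $W$.

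\begin{proposition}[Local folding]\label{prop:fold}
Let $W\subseteq K$ have at most $p$ atoms. Then there is a homomorphism $W\to\Delta(K_p)$ that fixes all constants occurring in $W$.
\end{proposition}
\begin{proof}
Call a null \emph{anchored} if the birth atoms of all nulls in its history belong to $W$. The history of an anchored null has length at most $p$, and all nulls in it are anchored. Let $h$ fix the constants, $\omega$ and the anchored nulls, and let it send every other null to $\omega$. By Lemma~\ref{lem:history}(iii), all values of $h$ occur in $K_p$.

The atoms of $K_0$ are fixed by $h$. Let $F(z,a,b)\in W$ be a birth atom. If $z$ is anchored, then $h$ fixes $z$, $a$ and $b$ by Lemma~\ref{lem:history}(i), and the atom lies in $K_p$. If $z$ is not anchored, then $a$ is neither a constant nor an anchored null, since the birth atom of $z$ is in $W$. The image of the atom is then $F(\omega,\omega,h(b))$, which lies in $\Delta(K_p)$ by (T2), (T5) and (T6).
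\end{proof}

\begin{theorem}\label{thm:program}
Let $\Pi$ be a pointer program, and consider the chase of $\bT_\Pi$.
\begin{enumerate}
\item For a query with $s$ atoms, $3(d+3)s+4$ rounds suffice on every database. In particular, $\bT_\Pi$ is BDD.
\item If $m:=\dep_\Pi(D)$ is finite, then $\Ch(D)\to_D\Ch_{3m+4}(D)$.
\item Suppose that $D$ has a history $z_0,\dots,z_m$ with $m\ge1$, and that $z_0$ is not the predecessor in any link atom of $D$. Then there is a query for which $m-1$ rounds do not suffice on $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that $\Ch(D)\models q(\vec a)$. By Lemma~\ref{lem:interleave}, $\Delta(K)\models q(\vec a)$. By Lemma~\ref{lem:delta}(iii), $\Delta(W)\models q(\vec a)$ for some $W\subseteq K$ with at most $p:=(d+3)s$ atoms. The homomorphism of Proposition~\ref{prop:fold} sends $\Delta(W)$ into $\Delta(K_p)$, since the latter is closed under the Datalog rules. Hence $\Delta(K_p)\models q(\vec a)$, and Lemma~\ref{lem:interleave} gives $\Ch_{3p+4}(D)\models q(\vec a)$.

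(ii) By Lemma~\ref{lem:history}(iii), $K=K_m$. Lemma~\ref{lem:interleave} then gives $\Ch(D)\to_D\Delta(K_m)\to_D\Ch_{3m+4}(D)$.

(iii) Let $F_j(z_j,z_{j-1},b_j)$ be the birth atom of $z_j$. Form the conjunction of these $m$ atoms, replace the nulls by existentially quantified variables, and replace the constants by free variables. This gives a query $q$ and a tuple $\vec a$ of constants with $K_m\models q(\vec a)$. Hence $\Ch(D)\models q(\vec a)$.

Suppose that $\Ch_{m-1}(D)\models q(\vec a)$. Then $q(\vec a)$ has a match in $\Delta(K_{m-1})$. We show by induction that the variable for $z_j$ is sent to $z_j$. By the induction hypothesis and Lemma~\ref{lem:history}(i), the $j$-th atom is sent to $F_j(e,z_{j-1},b_j)$ for some $e$. This atom is not in $D$: for $j=1$ this is our assumption, and for $j>1$ it contains a null. It does not come from (T6), because $z_{j-1}$ is not stopped. So it is a birth atom, and $e=\langle F_j,z_{j-1},b_j\rangle=z_j$. Thus $z_m$ occurs in $K_{m-1}$, contrary to Lemma~\ref{lem:history}(iii).
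\end{proof}

\section{A chain condition for the Gray code}\label{sec:gray}

By Theorem~\ref{thm:program}, we need a program whose histories are bounded on each database, but not on all databases at once. It is easier to design it first on terms.

\begin{definition}
A \emph{rewriting system} $\R$ consists of:
\begin{itemize}
\item a finite many-sorted signature of \emph{constructors}, with a sort \emph{state} that is never an argument sort and a sort \emph{colour} that is never a result sort;
\item finitely many \emph{rewrite rules} $\ell\Rightarrow r$ between non-variable terms of sort state, where each variable of the rule occurs exactly once in $\ell$ and exactly once in $r$;
\item finitely many \emph{alarm terms}, which are non-variable terms of sort state in which only variables of sort colour may be repeated.
\end{itemize}
A \emph{term over} a set $C$ is built from the constructors and from elements of $C$, which may be used as leaves of any sort. A \emph{run over $C$} of length $m$ is a sequence $t_0\Rightarrow\dots\Rightarrow t_m$ of such terms of sort state, where each step is an instance of a rewrite rule. The run is \emph{quiet} if none of $t_0,\dots,t_{m-1}$ is an instance of an alarm term. Let $\lambda_\R(n)$ be the supremum of the lengths of quiet runs over an $n$-element set.
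\end{definition}

\begin{definition}
The system $\G$ has two further sorts, \emph{gap} and \emph{rest}. Its constructors are
\begin{gather*}
\nil\colon\text{gap},\qquad
\zero\colon\text{colour}\times\text{gap}\to\text{gap},\\
\one\colon\text{colour}\times\text{gap}\times\text{rest}\to\text{rest},\qquad
\sA,\sB\colon\text{gap}\times\text{rest}\to\text{state}.
\end{gather*}
Its rewrite rules are
\begin{align}
\sA(\zero(c,g),r)&\Rightarrow\sB(\nil,\one(c,g,r)),\label{g1}\\
\sA(\nil,\one(c,g,r))&\Rightarrow\sB(\zero(c,g),r),\label{g2}\\
\sB(f,\one(c',\zero(c,g),r))&\Rightarrow\sA(f,\one(c',\nil,\one(c,g,r))),\label{g3}\\
\sB(f,\one(c',\nil,\one(c,g,r)))&\Rightarrow\sA(f,\one(c',\zero(c,g),r)).\label{g4}
\end{align}
Its only alarm term is $\sA(f,\one(c,g,\one(c,g',r)))$.
\end{definition}

These terms store a word of coloured bits. We first recall how the bits will move. On $\{0,1\}^k$ with $k\ge1$, let $\alpha$ flip the first bit. Let $\beta$ flip the bit after the first $1$, and do nothing if there is no such bit. Define
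\[
\gamma_k(x,\sA):=(\alpha x,\sB),\qquad\gamma_k(x,\sB):=(\beta x,\sA).
\]

\begin{lemma}\label{lem:cycle}
The map $\gamma_k$ is a single cycle of length $2^{k+1}$. Starting at $(0^k,\sA)$, it visits every word once in its first $2^k-1$ steps and ends these steps at $(0^{k-1}1,\sB)$. For $j\le k$, truncation to the first $j$ bits carries $\gamma_k$ to $\gamma_j$.
\end{lemma}
\begin{proof}
Both $\alpha$ and $\beta$ are involutions. The first has no fixed point, and the second fixes only $0^k$ and $0^{k-1}1$. The graph formed by their edges is connected. This is clear for $k=1$. For $k>1$, the words with a given last bit carry a copy of the graph for $k-1$, and $\beta$ joins $0^{k-2}10$ to $0^{k-2}11$. So the graph is a path from $0^k$ to $0^{k-1}1$ with alternating edges, and $\gamma_k$ traverses it forwards and then backwards. The last assertion is immediate from the definitions.
\end{proof}

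\begin{proposition}\label{prop:gray}
For every $n\ge1$, we have $2^n-1\le\lambda_\G(n)<2^{n+2}$.
\end{proposition}
\begin{proof}
For terms $g$ and $r$ over $C$ of sorts gap and rest, define a word $w(g,r)$ over $C\times\{0,1\}$ by
\[
w(\zero(c,g),r):=(c,0)\,w(g,r),\qquad
w(\nil,\one(c,g,r)):=(c,1)\,w(g,r),
\]
and let it be empty in all other cases. The \emph{word} of $\sA(g,r)$ or $\sB(g,r)$ is $w(g,r)$, and its \emph{phase} is $\sA$ or $\sB$ respectively.

In phase $\sA$, a rule applies exactly when the word is non-empty. Rules \eqref{g1} and \eqref{g2} then flip its first bit.

Now consider $\sB(f,r)$. If the word contains a $1$, then $f$ ends in $\nil$ and $r=\one(c',g,r')$, and the part of the word after its first $1$ is $w(g,r')$. A rule applies exactly when this part is non-empty, and \eqref{g3} and \eqref{g4} then flip its first bit. If the word contains no $1$ and a rule applies, then $f$ ends in an element of $C$, and the word does not change.

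So along any run, the length $k$ of the word and its sequence of colours are constant. If $k\ge1$, the bits and the phase evolve by $\gamma_k$, and no rule applies at $(0^{k-1}1,\sB)$.

For the lower bound, let $C=\{c_1,\dots,c_n\}$ and start from
\begin{equation}\label{eq:start}
\sA\bigl(\zero(c_1,\zero(c_2,\dots\zero(c_n,\nil)\dots)),\,c_1\bigr).
\end{equation}
By Lemma~\ref{lem:cycle} and the description above, $2^n-1$ steps are possible. Each $c_i$ occupies exactly one position of sort colour throughout, so the run is quiet.

For the upper bound, suppose that $t_0,\dots,t_m$ is a quiet run over an $n$-element set with $m\ge2^{n+2}$. We have $k\ge1$, since a step is taken in phase $\sA$. If $k\le n$, then $(0^{k-1}1,\sB)$ occurs before the end of the run, which is impossible. So $k>n$, and two positions $i<j\le n+1$ carry the same colour $c$. Apply Lemma~\ref{lem:cycle} to the first $n+1$ bits. Some $t_l$ with $l<2^{n+2}$ has phase $\sA$ and has, among these bits, ones exactly at $i$ and $j$. The first two ones of the word are the two outermost occurrences of $\one$. Hence $t_l$ has the form $\sA(f,\one(c,g,\one(c,g',r)))$, and the run is not quiet.
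\end{proof}

\begin{remark}
The upper bound makes no assumption on the initial term. This matters because a database can supply any initial term, piece by piece, and can do so forever by using cycles. A procedure that scanned a list to its end before comparing colours would never finish on such input.
\end{remark}

\section{The counterexample}\label{sec:main}

We now compile a rewriting system $\R$ into a pointer program $\Pi(\R)$. The program writes each new term along its own history, one argument at a time.

\begin{definition}
For a constructor $f$ of arity $k\ge1$, introduce links $f^1,\dots,f^k$. A \emph{cell} for $f(a_1,\dots,a_k)$ is a list of atoms
\[
f^1(u_1,u_0,a_1),\quad f^2(u_2,u_1,a_2),\quad\dots,\quad f^k(u_k,u_{k-1},a_k).
\]
It \emph{starts} at $u_0$, and its \emph{node} is $u_k$. For a constructor of arity zero, introduce one link $f^1$; a cell is one atom $f^1(u_1,u_0,u_0)$, with node $u_1$. The last link of a constructor of sort state is called \emph{final}.

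The \emph{pattern} $[t]$ of a term $t$ has one cell for each occurrence of a constructor in $t$. The arguments of that cell are the nodes of the immediate subterms, where the node of a variable or of an element of $C$ is that leaf itself. The variables $u_i$ of different cells are distinct. If $t$ is not a leaf, then $[t]$ is rooted at the node of $t$.

The \emph{transcript} of $t$ from a variable $v_0$ consists of the same cells, listed with subterms before the terms containing them. The first cell starts at $v_0$, and each later cell starts at the node of the previous one. Thus a transcript is a list $\alpha_1,\dots,\alpha_N$, where $\alpha_j$ has a new subject $v_j$ and predecessor $v_{j-1}$.
\end{definition}

\begin{definition}
For each rewrite rule $\ell\Rightarrow r$, let $v_0$ be the root of $[\ell]$, and let $\alpha_1,\dots,\alpha_N$ be the transcript of $r$ from $v_0$. The program $\Pi(\R)$ has the instructions
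\begin{equation}\label{eq:instr}
[\ell]\wedge\alpha_1\wedge\dots\wedge\alpha_{j-1}\to\exists v_j\,\alpha_j\qquad(1\le j\le N).
\end{equation}
Its alarms are the patterns of the alarm terms. Let $L\ge1$ bound the lengths $N$ of all these transcripts.
\end{definition}

The body of \eqref{eq:instr} is rooted at $v_{j-1}$. It contains the datum of $\alpha_j$, which is a variable of $\ell$ or some $v_i$ with $i<j$. So $\Pi(\R)$ is a pointer program. Among $\alpha_1,\dots,\alpha_N$, only the last atom has a final link.

Given a database, we say that an element $e$ \emph{realizes} a term $t$, under a valuation of its leaves, if $[t]$ has a match in $K$ that extends the valuation and sends the node of $t$ to $e$.

\begin{proposition}\label{prop:upper}
If $D$ has $n$ constants, then
\[
\dep_{\Pi(\R)}(D)\le L\bigl(\lambda_\R(n+L)+2\bigr).
\]
\end{proposition}
\begin{proof}
Let $z_0,\dots,z_m$ be a history with $m>L$. Call a null a \emph{checkpoint} if its birth atom has a final link.

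Let $i>L$, and suppose that $z_i$ was created by the $j$-th instruction of a rewrite rule $\ell\Rightarrow r$. Since each null is the subject of only one link atom of $K$, the match sends $v_{j-1},\dots,v_0$ to the nulls $z_{i-1},\dots,z_{i-j}$. Here $z_{i-j}$ is a checkpoint, being the root of a match of $[\ell]$. The nulls strictly between $z_{i-j}$ and $z_i$ are not checkpoints. Moreover, $z_i$ is a checkpoint exactly when $\alpha_j$ is the last atom of the transcript.

Let $e_0$ be the last checkpoint among $z_1,\dots,z_L$; it exists by the case $i=L+1$. Let $e_1,\dots,e_p$ be the later checkpoints of the history. The preceding paragraph gives $m\le L(p+2)$. It also gives, for each $k<p$, a rewrite rule $\ell\Rightarrow r$ and a single match in $K$ of both $[\ell]$ and the whole transcript of $r$. This match sends $v_0$ to $e_k$ and the node of $r$ to $e_{k+1}$, and it sends all subjects of the transcript to nulls.

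Let $C$ consist of the constants and $z_1,\dots,z_L$. By Lemma~\ref{lem:history}(i), everything below an element of $C$ is in $C$. We construct a quiet run of length $p$ over $C$.

By induction on $k\le p$, we find terms $t_0\Rightarrow\dots\Rightarrow t_k$ with variables, and a valuation $\nu$ of the variables in $C$, such that:
\begin{enumerate}[label=(\alph*)]
\item all $t_i$ have the same variables, and each occurs once in each $t_i$;
\item $e_i$ realizes $t_i$ under $\nu$, for every $i\le k$;
\item in the chosen realization of $t_k$, all atoms have nulls as subjects.
\end{enumerate}
For $k=0$, take a variable of sort state with value $e_0$.

For the inductive step, compare the match of $[\ell]$ at $e_k$ with the realization of $t_k$, starting from the root. Consider a position where both $\ell$ and $t_k$ have a constructor. By (c) and the uniqueness of birth atoms, the two cells coincide. So the constructors agree, and so do the values of their arguments.

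At a position where $t_k$ has a variable $y$ and $\ell$ has a constructor, substitute for $y$ the subterm of $\ell$ at that position, with fresh variables. Give these variables the values assigned by the match. The values are below $\nu(y)$, so they lie in $C$. Since $y$ occurs only once in $t_k$, these substitutions do not conflict. Apply them to all of $t_0,\dots,t_k$. The terms still form a rewriting sequence, and (a) and (b) persist, because the match supplies the new cells.

Now $t_k$ is an instance of $\ell$, and the match sends each variable of $\ell$ to the element that realizes the corresponding subterm. Let $t_{k+1}$ be the corresponding instance of $r$. It satisfies (a) by the condition on rewrite rules. The transcript shows that $e_{k+1}$ realizes it. All cells just introduced by substitution belong to $\ell$ and are discarded by the rewriting step. So each cell of $t_{k+1}$ either comes from the transcript or was a cell of $t_k$ before the substitution. This gives (c) and completes the induction.

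Applying $\nu$ gives a run of length $p$ over $C$. Suppose that its $i$-th term is an instance of an alarm term, with $i<p$. Subterms of sort colour are leaves, so the realization of $t_i$ yields a match of that alarm with root $e_i$. Then $e_i$ is stopped, contrary to Lemma~\ref{lem:history}(ii). Hence the run is quiet, and $p\le\lambda_\R(n+L)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $t_0\Rightarrow\dots\Rightarrow t_m$ be a quiet run over $C$ with $m\ge1$. Regard $[t_0]$ as a database $D$, by treating its variables as distinct new constants. Then, for the theory $\bT_{\Pi(\R)}$, there is a query for which $m-1$ rounds do not suffice on $D$.
\end{proposition}
\begin{proof}
The database has no $\Sink$ or $\Stop$ atoms. Hence no path in $K$ leads from a constant or a null to a sink. Every element is the subject of at most one link atom of $K$, and the elements of $C$ are subjects of none.

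Give each element of $C$ itself as its value. Suppose that $e$ realizes a term $t$ over $C$, and that the pattern of an alarm term $u$ has a match in $K$ with root $e$. By the uniqueness just noted, a comparison from the root downwards shows that $t$ is an instance of $u$.

The root $e_0$ of $[t_0]$ realizes $t_0$. Suppose that $e_k$ realizes $t_k$, where $k<m$, and that $e_k$ is $e_0$ or a null with a final link. Since the run is quiet, Lemma~\ref{lem:delta}(ii) shows that $e_k$ is not stopped. Let $\ell\Rightarrow r$ be the rule used in $t_k\Rightarrow t_{k+1}$. Then $[\ell]$ has a match with root $e_k$, and the instructions \eqref{eq:instr} can be executed in turn. Indeed, the intermediate nulls do not have final links, so no alarm matches at them and they are not stopped. The last null $e_{k+1}$ has a final link and realizes $t_{k+1}$.

We obtain a history of length at least $m$ that starts at $e_0$. The constant $e_0$ is not a predecessor in $D$, so Theorem~\ref{thm:program}(iii) applies.
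\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\R$ be a rewriting system and put $\bT:=\bT_{\Pi(\R)}$.
\begin{enumerate}
\item $\bT$ is BDD.
\item If $\lambda_\R(n)$ is finite for every $n$, then $\bT$ is core terminating.
\item $\bT$ is uniformly BDD if and only if $\sup_n\lambda_\R(n)$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Theorem~\ref{thm:program}(i). Part (ii) and the ``if'' direction of (iii) follow from Proposition~\ref{prop:upper} and Theorem~\ref{thm:program}(ii). The ``only if'' direction follows from Proposition~\ref{prop:lower}.
\end{proof}

\begin{theorem}\label{thm:main}
The theory $\bT_{\Pi(\G)}$ has all the properties stated in Theorem~\ref{thm:intro}. It is BDD and core terminating but not uniformly BDD, so the FUS/FES conjecture is false.
\end{theorem}
\begin{proof}
All its rules have one head atom and no constants, and all its predicates are unary or ternary. Property (i) is Theorem~\ref{thm:program}(i).

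Let $D$ have $n$ constants. Propositions~\ref{prop:gray} and~\ref{prop:upper} give
\[
\dep_{\Pi(\G)}(D)\le L(2^{n+L+2}+2),
\]
where $L$ depends only on $\G$. Property (ii) follows from Theorem~\ref{thm:program}(ii).

The pattern of the term \eqref{eq:start} has $4n+5$ elements: $n$ colours, three elements for each of its $n+1$ binary constructors, and two for $\nil$. This term starts a quiet run of length $2^n-1$, so Proposition~\ref{prop:lower} gives property (iii).
\end{proof}

\section{Undecidability of uniform boundedness}\label{sec:undec}

Since the two hypotheses of the conjecture do not imply its conclusion, one may ask whether they at least make it decidable. They do not.

A configuration of a Turing machine consists of a state, a head position and arbitrary contents of a two-way infinite tape. The machine is \emph{mortal} if it halts from every configuration. Hooper \cite{Hoo} proved that mortality is undecidable.

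A mortal machine halts within a bounded number of steps. Indeed, the configurations with the head at the origin form a compact space, and those that survive $m$ steps form a decreasing sequence of closed subsets with empty intersection.

\begin{theorem}\label{thm:undec}
From a Turing machine $M$ one can compute a theory, with predicates of arity at most three, that is BDD and core terminating, and that is uniformly BDD if and only if $M$ is mortal. Hence no algorithm decides uniform BDD for such theories.
\end{theorem}
\begin{proof}
We run $M$ in parallel with $\G$. Add a sort \emph{tape}, with a unary constructor $\text{tape}\to\text{tape}$ for each tape symbol. A triple $(s,x,y)$ represents the state $s$, the tape $x$ to the left of the head, and the tape $y$ from the head onwards. A transition that reads $a$ in state $s$, writes $b$ and enters $s'$ gives the following tape rules:
\begin{align*}
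(s,x,a(y))&\Rightarrow(s',b(x),y)&&\text{if the head moves right,}\\
(s,x,a(y))&\Rightarrow(s',x,b(y))&&\text{if the head stays,}\\
(s,e(x),a(y))&\Rightarrow(s',x,e(b(y)))&&\text{for each symbol $e$, if it moves left.}
\end{align*}

Replace $\sA$ and $\sB$ by constructors $\sA_s$ and $\sB_s$, one for each state $s$, with two extra arguments of sort tape. For each rule $X(g,r)\Rightarrow Y(g',r')$ of $\G$ and each tape rule $(s,u,v)\Rightarrow(s',u',v')$, take the rewrite rule
\[
X_s(g,r,u,v)\Rightarrow Y_{s'}(g',r',u',v').
\]
The alarm terms are $\sA_s(f,\one(c,g,\one(c,g',r)),x,y)$, for all $s$. This defines a rewriting system $\G_M$.

A quiet run of $\G_M$ projects to a quiet run of $\G$. So $\lambda_{\G_M}(n)$ is finite for every $n$, and $\bT_{\Pi(\G_M)}$ is BDD and core terminating by Theorem~\ref{thm:transfer}.

A run of length $m$ also gives a computation of $M$ of length $m$, once both halves of the tape are completed arbitrarily. If $M$ is mortal, then $\sup_n\lambda_{\G_M}(n)$ is therefore finite.

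Conversely, suppose that $M$ never halts from some configuration. Given $m$, keep the head cell and $m+1$ cells on each side of it, and end both halves with a leaf. Combine this tape with the term \eqref{eq:start}, where $2^n-1\ge m$. The result starts a quiet run of length $m$. Hence $\sup_n\lambda_{\G_M}(n)$ is infinite. Theorem~\ref{thm:transfer}(iii) completes the proof.
\end{proof}

Table~\ref{tab:status} places these results next to the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
BDD theories that are & Uniformly BDD? & Reference\\
\hline
semi-obliviously terminating & always & \cite{BLMTUG}\\
core terminating and local & always & \cite{OMCR}\\
core terminating, arity $\le2$ & always & \cite{OMCR}\\
core terminating, arity $\le3$ & not always; undecidable & Theorems~\ref{thm:main}, \ref{thm:undec}\\
\hline
\end{tabular}
\medskip
\caption{Uniform boundedness for single-head existential rules}
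\label{tab:status}
\end{table}

\begin{thebibliography}{BLM+19}

\bibitem[BLMS11]{BLMS}
J.-F. Baget, M. Lecl\`ere, M.-L. Mugnier and E. Salvat,
\emph{On rules with existential variables: walking the decidability line},
Artificial Intelligence 175 (2011), 1620--1654.

\bibitem[BER76]{BER}
J. R. Bitner, G. Ehrlich and E. M. Reingold,
\emph{Efficient generation of the binary reflected Gray code and its applications},
Comm. ACM 19 (1976), 517--521.

\bibitem[BCN02]{BCN}
V. D. Blondel, J. Cassaigne and C. Nichitiu,
\emph{On the presence of periodic configurations in Turing machines and in counter machines},
Theoret. Comput. Sci. 289 (2002), 573--590.

\bibitem[BLM+19]{BLMTUG}
P. Bourhis, M. Lecl\`ere, M.-L. Mugnier, S. Tison, F. Ulliana and L. Gallois,
\emph{Oblivious and semi-oblivious boundedness for existential rules},
Proceedings of IJCAI 2019.

\bibitem[CGL12]{CGL}
A. Cal\`i, G. Gottlob and T. Lukasiewicz,
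\emph{A general Datalog-based framework for tractable query answering over ontologies},
J. Web Semantics 14 (2012), 57--83.

\bibitem[GM14]{GM}
T. Gogacz and J. Marcinkowski,
\emph{All-instances termination of chase is undecidable},
Proceedings of ICALP 2014.

\bibitem[Hoo66]{Hoo}
P. K. Hooper,
\emph{The undecidability of the Turing machine immortality problem},
J. Symbolic Logic 31 (1966), 219--234.

\bibitem[Kaw23]{Kaw}
Y. Kawase,
\emph{Filtered colimit elimination from Birkhoff's variety theorem},
arXiv preprint, September 2023.

\bibitem[LMU16]{LMU}
M. Lecl\`ere, M.-L. Mugnier and F. Ulliana,
\emph{On bounded positive existential rules},
Proceedings of the International Workshop on Description Logics, 2016.

\bibitem[Mar09]{Mar}
B. Marnette,
\emph{Generalized schema-mappings: from termination to tractability},
Proceedings of PODS 2009.

\bibitem[OMCR22]{OMCR}
P. Ostropolski-Nalewaja, J. Marcinkowski, D. Carral and S. Rudolph,
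\emph{A journey to the frontiers of query rewritability},
Proceedings of PODS 2022.

\end{thebibliography}

\end{document}
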